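\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hE}{\hat E}
\newcommand{\hH}{\hat H}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}_\varphi}
\newcommand{\one}{\mathbf{1}_D}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\title[Maxwell equations with sign-changing coefficients]
{A short proof of the limiting absorption principle for Maxwell equations
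with anisotropic sign-changing coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Nguyen and Sil on the limiting
absorption principle and the well-posedness of time-harmonic Maxwell equations
with anisotropic sign-changing coefficients. The main observation is that,
under the complementing condition, a suitable oblique reflection makes the
coefficients on the two sides of the interface strictly ordered. Compactness
then follows from a pointwise identity and the div-curl lemma, with no estimate
of Agmon--Douglis--Nirenberg type and no Helmholtz decomposition. The same
identity and the one-dimensional Hardy inequality handle contrasts which vanish
on the interface. Both results are obtained for $C^1$ interfaces, and the first
comes with a linear rate of convergence.
\end{abstract}

\maketitle

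\noindent{\bf Key words}: Maxwell equations, sign-changing coefficients,
limiting absorption principle, complementing condition, reflections,
div-curl lemma.

\medskip
\noindent{\bf AMS subject classifications}: 35Q61, 35B35, 35B45, 78A25.

\tableofcontents

\section{Introduction}

In a negative-index metamaterial, the permittivity and the permeability are
both negative at the working frequency \cite{Veselago,SSS}. When such a material
is placed in an ordinary medium, the coefficients of the Maxwell system change
sign across the interface, and the fields may blow up as the loss tends to zero.
Nguyen and Sil \cite{NS} found general local conditions which rule this out.
The purpose of this paper is to prove their results by elementary means.

Let $D\subset\mR^3$ be a bounded open set of class $C^1$, and let
$\Gamma=\partial D$. Let $\eps^+,\mu^+$ on $\mR^3\setminus\bar D$ and
$-\eps^-,-\mu^-$ on $D$ be real, symmetric, uniformly elliptic, piecewise $C^1$
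matrix-valued functions. We write $B_R=\{|x|<R\}$, and we assume that
$\bar D\subset B_{R_0}$ and that $\eps^+=\mu^+=I$ outside $B_{R_0}$.
For $\delta\ge0$, put
\[
(\eps_\delta,\mu_\delta)=
\begin{cases}
(\eps^+,\mu^+)&\text{in }\mR^3\setminus\bar D,\\
(\eps^-+i\delta I,\ \mu^-+i\delta I)&\text{in }D.
\end{cases}
\]
Fix $\omega>0$. Given $J\in[L^2(\mR^3)]^3$ with $\supp J\subset B_{R_0}$, consider
\begin{equation}\label{main}
\nabla\times E_\delta=i\omega\mu_\delta H_\delta,\qquad
\nabla\times H_\delta=-i\omega\eps_\delta E_\delta+J\qquad\text{in }\mR^3.
\end{equation}
For $\delta>0$, this system has exactly one radiating solution in
$[H_{\loc}(\curl,\mR^3)]^2$ \cite[Lemma 6]{Ng-Maxwell}. As in \cite{NS}, these
solutions are the given objects, and the question is how they behave as
$\delta\to0$.

Scalar problems with sign-changing coefficients have been treated by integral
equations \cite{CS,Ola}, by $T$-coercivity \cite{BCC1}, and by reflections which
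turn the transmission problem into a Cauchy problem for two equations
\cite{Ng-C,Ng-WP}. For the Maxwell system, Bonnet-Ben Dhia, Chesnel, and Ciarlet
\cite{BCC2} reduced well-posedness to that of two scalar problems.
Nguyen and Sil proved two theorems. The first assumes the complementing
condition of Agmon, Douglis, and Nirenberg \cite{ADN}. Its proof reflects the
fields along the normal, passes to scalar potentials by Helmholtz
decompositions, and applies a half-space estimate from \cite{NN} with frozen
coefficients. A duality argument and a refined trace inequality then give
compactness. (Half-space analysis is also the basis of the later work \cite{CN}
on transmission eigenvalues.) The second theorem assumes that the coefficients
are ordered after a reflection, and allows the gap to vanish on $\Gamma$. Its
proof combines two weighted Poincar\'e lemmas with scalar potentials summed
over local charts.

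Our proof of the first theorem rests on the choice of the reflection. Instead
of reflecting along the normal, we send the conormal direction of one medium to
that of the other, with a suitable stretching. A computation with $3\times3$
matrices shows that the complementing condition then becomes a strict
inequality between the coefficients (Lemma~\ref{lem-reflection}). For ordered
coefficients, a pointwise identity bounds the local energy by integrals of the
form $\int\varphi\langle\nabla\times u,v\rangle$ (Lemma~\ref{lem-energy}), and
such integrals are weakly continuous (Lemma~\ref{lem-divcurl}). This gives the
compactness. The second theorem follows by estimating the same integrals with
Hardy's inequality (Lemma~\ref{lem-Hardy}).

Several ingredients are borrowed. The algebraic form of the complementing
condition, and the idea of adapting the reflection to the problem, come from
\cite{Ng-WP}. The pointwise identity is the one underlying $T$-coercivity
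\cite{BCC1,BCH}. It was applied to pairs of Maxwell systems by Chesnel
\cite{Chesnel}, and a similar computation occurs in \cite[Section 4]{NS}.
The weak continuity is a case of the div-curl lemma of Murat and Tartar
\cite{Murat,Tartar}. The final arguments by contradiction follow the usual
scheme, as in \cite{NS}. What appears to be new is the reduction of the
complementing condition to an ordering, and the resulting derivation of both
theorems from one inequality for the fields themselves. The only results on
Maxwell equations which we quote in the proofs are classical properties of
radiating fields in vacuum and unique continuation for positive Lipschitz
coefficients. They are stated as (F1)--(F3) in Section~\ref{sect-prelim}.

\section{Statement of the main results}

We write $\langle\cdot,\cdot\rangle$ for the Hermitian product, $\nu$ for the
outward unit normal, and $d(x)$ for the distance from $x$ to $\Gamma$.
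For $\tau>0$, let
\[
D_\tau=\{x\in D;\ d(x)<\tau\},\qquad
D_{-\tau}=\{x\notin\bar D;\ d(x)<\tau\}.
\]
The space $H(\curl,\Omega)$ consists of the fields $u$ such that $u$ and
$\nabla\times u$ are square integrable in $\Omega$. A solution $(E,H)$ is
\emph{radiating} if $H\times x-|x|E=O(1/|x|)$ at infinity. Piecewise regularity
refers to a partition as in \cite{BCT}: there are finitely many disjoint
connected open sets $P_j\subset\mR^3\setminus\Gamma$ of class $C^0$, whose
closures cover $\mR^3$, and on each of which $\eps_0$ and $\mu_0$ are
restrictions of $C^1$ functions on $\mR^3$.

\begin{definition}[\cite{ADN,NS}]
Let $e$ be a unit vector. Two positive definite symmetric matrices $A_+,A_-$
satisfy the \emph{complementing condition} with respect to $e$ if, for every
real $\xi\ne0$ orthogonal to $e$, the problem
\[
\dive(A_\pm\nabla u_\pm)=0\ \text{ for }t>0,\qquad
u_+=u_-,\quad A_+\nabla u_+\cdot e=A_-\nabla u_-\cdot e\ \text{ for }t=0,
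\]
where $t=\langle x,e\rangle$, has no nonzero bounded solution of the form
$u_\pm=e^{i\langle x,\xi\rangle}v_\pm(t)$.
\end{definition}

The first result contains \cite[Theorem 2.1]{NS}, where the coefficients are
taken to be $C^1$ up to $\Gamma$ and no rate is stated.

\begin{theorem}\label{thm1}
Suppose that $\eps^+,\mu^+\in C(\bar D_{-\tau})$ and
$\eps^-,\mu^-\in C(\bar D_\tau)$ for some $\tau>0$. Suppose also that, at each
$x\in\Gamma$, both pairs $(\eps^+,-\eps^-)(x)$ and $(\mu^+,-\mu^-)(x)$ satisfy
the complementing condition with respect to $\nu(x)$. Then, for every
$J\in[L^2(\mR^3)]^3$ supported in $B_{R_0}$, system \eqref{main} with $\delta=0$
has a unique radiating solution $(E_0,H_0)\in[H_{\loc}(\curl,\mR^3)]^2$.
For $0\le\delta<1$ and $R>0$,
\begin{align}
\|(E_\delta,H_\delta)\|_{L^2(B_R)}&\le C_R\|J\|_{L^2},\label{T1a}\\
\|(E_\delta-E_0,H_\delta-H_0)\|_{L^2(B_R)}&\le C_R\,\delta\,\|J\|_{L^2},\label{T1b}
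\end{align}
where $C_R$ depends on neither $\delta$ nor $J$.
\end{theorem}

Diffeomorphisms and their inverses are always assumed to be $C^1$ up to the
boundary. A diffeomorphism $\cF$ acts on matrices and on vector fields by
\[
\cF_*A=\frac{\nabla\cF\,A\,\nabla\cF^T}{\det\nabla\cF}\circ\cF^{-1},\qquad
\cF*u=(\nabla\cF^{-T}u)\circ\cF^{-1}.
\]
The second result is \cite[Theorem 2.2]{NS}, without the assumption that $D$ is
of class $C^2$.

\begin{theorem}\label{thm2}
Let $\tau>0$, let $U$ be open with $\bar U\subset D$, and let
$\cF:D\setminus\bar U\to D_{-\tau}$ be a diffeomorphism equal to the identity on
$\Gamma$. In $D_{-\tau}$, write
\[
(\eps,\mu)=(\eps^+,\mu^+),\quad(\heps,\hmu)=(\cF_*\eps^-,\cF_*\mu^-),\quad
(\hE_\delta,\hH_\delta)=(\cF*E_\delta,\cF*H_\delta).
\]
Suppose that for each component $O$ of $D_{-\tau}$ there are $c>0$, exponents
$\alpha_1,\alpha_2\in[0,2)$, and signs $s_1,s_2\in\{-1,1\}$ such that
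\[
s_1(\eps-\heps)\ge c\,d^{\alpha_1}I\quad\text{and}\quad
s_2(\mu-\hmu)\ge c\,d^{\alpha_2}I\quad\text{in }O.
\]
Let $J\in[L^2(\mR^3)]^3$ be supported in $B_{R_0}$ and vanish in
$O\cup\cF^{-1}(O)$ whenever $\alpha_1+\alpha_2>0$ for $O$. Then, for
$0<\delta<1$, $R>0$, and every open set $V\supset\Gamma$,
\begin{multline}\label{T2}
\int_{B_R\setminus V}|(E_\delta,H_\delta)|^2
+\int_{D_{-\tau}}\Big(|\langle(\eps-\heps)E_\delta,E_\delta\rangle|
+|\langle(\mu-\hmu)H_\delta,H_\delta\rangle|\Big)\\
+\int_{D_{-\tau}}|(E_\delta-\hE_\delta,H_\delta-\hH_\delta)|^2
\le C_{R,V}\|J\|_{L^2}^2,
\end{multline}
where $C_{R,V}$ depends on neither $\delta$ nor $J$. Every sequence
$\delta_n\to0$ has a subsequence along which $(E_{\delta_n},H_{\delta_n})$
converges in $L^2_{\loc}(\mR^3\setminus\Gamma)$. The limit
$(E_0,H_0)\in[H_{\loc}(\curl,\mR^3\setminus\Gamma)]^2$ is radiating, satisfies
\eqref{T2}, and solves \eqref{main} with $\delta=0$ in the following sense:
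the equations hold in $\mR^3\setminus\Gamma$, and
\begin{equation}\label{transmission}
E_0-\hE_0,\ H_0-\hH_0\in H(\curl,D_{-\tau}),\qquad
(E_0-\hE_0)\times\nu=(H_0-\hH_0)\times\nu=0\ \text{ on }\Gamma.
\end{equation}
If $\alpha_1=\alpha_2=0$ for every component, then all the conclusions of
Theorem~\ref{thm1} hold.
\end{theorem}

Theorem~\ref{thm1} is proved in Section~\ref{sect1}, and Theorem~\ref{thm2} in
Section~\ref{sect2}.

\section{Div-curl approach for the Cauchy problems}\label{sect1}

Section~\ref{sect-prelim} contains the construction of the reflection, followed
by the compactness and uniqueness lemmas. They are put together in
Section~\ref{sect-proof1}.

\subsection{Preliminaries}\label{sect-prelim}

\begin{definition}
A \emph{reflection near} $x_0\in\Gamma$ is a diffeomorphism
$\cF:W\cap D\to\Omega\setminus\bar D$, where $W$ and $\Omega$ are bounded open
neighborhoods of $x_0$, such that $\det\nabla\cF<0$ and $\cF^{-1}(x)=x$ on
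$\Gamma\cap\Omega$. We say that $\eps_0$ is \emph{ordered at} $x_0$ if, for some
such $\cF$ and some $c>0$, one of the inequalities
\[
\eps^+-\cF_*\eps^-\ge cI,\qquad \cF_*\eps^--\eps^+\ge cI
\]
holds in $\Omega\setminus\bar D$ near $x_0$. The same term is used for $\mu_0$.
\end{definition}

The following lemma is the only place where the complementing condition is used.

\begin{lemma}\label{lem-reflection}
Under the assumptions of Theorem~\ref{thm1},
\begin{equation}\label{ordered}
\text{each of $\eps_0$ and $\mu_0$ is ordered at every point of $\Gamma$.}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat $\eps_0$. After a rigid motion, the point is $0$, and near
it $D=\{x_3<h(x')\}$, where $h\in C^1(\mR^2)$, $h(0)=0$, and $\nabla h(0)=0$. Write
\[
A_\pm=\pm\eps^\pm(0)=\begin{pmatrix}A'_\pm&b_\pm\\ b_\pm^T&a_\pm\end{pmatrix},
\qquad Q_\pm=a_\pm A'_\pm-b_\pm b_\pm^T.
\]
The $2\times2$ matrices $Q_\pm$ are positive definite. Dropping the subscripts,
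$u=e^{i\langle x',\xi\rangle+\kappa x_3}$ solves $\dive(A\nabla u)=0$ exactly when
$(a\kappa+i\langle b,\xi\rangle)^2=\langle Q\xi,\xi\rangle$. For $\xi\neq0$, just
one root gives a solution which is bounded in $\{x_3>0\}$, and for this root
\[
A\nabla u\cdot e_3=(a\kappa+i\langle b,\xi\rangle)u=-\langle Q\xi,\xi\rangle^{1/2}u.
\]
The complementing condition therefore says that
$\langle(Q_+-Q_-)\xi,\xi\rangle\ne0$ for all $\xi\in\mR^2\setminus\{0\}$, as in
\cite[Proposition 1]{Ng-WP}. Since $\mR^2\setminus\{0\}$ is connected,
$Q_+-Q_-$ is definite.

For $\lambda>0$, define the linear maps
\[
L_+x=\Big(x'-\frac{x_3}{a_+}b_+,\ \frac{\lambda x_3}{a_+}\Big),\qquad
L_-x=\Big(x'-\frac{x_3}{a_-}b_-,\ -\frac{x_3}{a_-}\Big),\qquad M=L_+^{-1}L_-.
\]
The map $M$ fixes the plane $\{x_3=0\}$ pointwise and exchanges its two sides.
Multiplying out, we find
\[
(L_+)_*\big(\eps^+(0)-M_*\eps^-(0)\big)=(L_+)_*A_+-(L_-)_*(-A_-)
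=\begin{pmatrix}Q_+/\lambda&0\\0&\lambda\end{pmatrix}
-\begin{pmatrix}Q_-&0\\0&1\end{pmatrix}.
\]
Take $\lambda$ close to $1$, with $\lambda>1$ if $Q_+>Q_-$ and $\lambda<1$ if
$Q_+<Q_-$. Then the right-hand side is definite, and hence so is
$\eps^+(0)-M_*\eps^-(0)$.

Finally, let $\Psi(x)=(x',x_3-h(x'))$ and $\cF=\Psi^{-1}\circ M\circ\Psi$. With
$\Omega$ a small ball centered at $0$ and $W=\cF^{-1}(\Omega)$, this is a
reflection near $0$, and $\nabla\cF(0)=M$. The conclusion follows by continuity.
\end{proof}

\begin{remark}
The normal reflection would not suffice. For $A_+=I$ and
$A_-=\operatorname{diag}(4,4,1/2)$, we have $Q_+=I$ and $Q_-=2I$, so the
complementing condition holds, but $A_+-A_-$ is indefinite.
\end{remark}

We next record the usual change of variables, in a form which avoids traces.

\begin{lemma}\label{lem-pullback}
Let $\Omega$ be bounded and open. Let $\rho:\Omega\to\mR^3$ be a continuous map
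whose restrictions to $\Omega\cap D$ and to $\Omega\setminus\bar D$ are
diffeomorphisms onto their images. Then $\rho^*u=\nabla\rho^T(u\circ\rho)$ defines
a bounded operator from $H(\curl,\mR^3)$ to $H(\curl,\Omega)$, and
\[
\nabla\times(\rho^*u)=\adj(\nabla\rho)\,(\nabla\times u)\circ\rho,
\qquad\text{where }\adj N=(\det N)N^{-1}.
\]
\end{lemma}

\begin{proof}
Since $\Gamma$ is $C^1$, the map $\rho$ is locally Lipschitz. For smooth $u$, the
distributional curl of $\rho^*u=\sum_j(u_j\circ\rho)\nabla\rho_j$ is thus
$\sum_j\nabla(u_j\circ\rho)\times\nabla\rho_j$, which is the stated expression.
Composition with $\rho$ is bounded in $L^2$, so the result follows by density.
\end{proof}

By a cut-off, the lemma also applies to fields which are in $H_{\loc}(\curl)$
in a neighborhood of $\overline{\rho(\Omega)}$. Given a reflection
$\cF:W\cap D\to\Omega\setminus\bar D$, we take $\rho$ to be the identity in
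$\Omega\cap\bar D$ and $\cF^{-1}$ in $\Omega\setminus\bar D$, and we write
$\hat u=\rho^*u$. Thus, for $u\in H_{\loc}(\curl,\mR^3)$,
\begin{equation}\label{fold}
\hat u\in H(\curl,\Omega),\qquad \hat u=u\ \text{ in }\Omega\cap D,\qquad
\hat u=\cF*u\ \text{ in }\Omega\setminus\bar D.
\end{equation}
In $\Omega\setminus\bar D$, we put $(\eps,\mu)=(\eps^+,\mu^+)$ and
$(\heps,\hmu)=(\cF_*\eps^-,\cF_*\mu^-)$. All four matrices are uniformly
elliptic, because $\det\nabla\cF<0$.

The loss will be treated as a source, so we consider the system
\begin{equation}\label{lossless}
\nabla\times E=i\omega\mu_0H+f,\qquad \nabla\times H=-i\omega\eps_0E+g.
\end{equation}
It is invariant under the substitution
\begin{equation}\label{symmetry}
(E,H,\eps_0,\mu_0,f,g)\mapsto(H,-E,\mu_0,\eps_0,g,-f).
\end{equation}
By Lemma~\ref{lem-pullback}, its solutions satisfy
\begin{equation}\label{Cauchy}
\eps E=\frac i\omega\big(\nabla\times H-g\big),\qquad
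\heps\hE=\frac i\omega\big(\nabla\times\hH-\adj(\nabla\rho)\,g\circ\rho\big)
\qquad\text{in }\Omega\setminus\bar D.
\end{equation}
Together with \eqref{fold}, these equations and their counterparts under
\eqref{symmetry} form the Cauchy problem. For a real function
$\varphi\in C^1_c(\Omega)$, set
\[
\cB(u,v)=\int_\Omega\varphi\,\langle\nabla\times u,v\rangle.
\]
Both theorems are derived from the next inequality.

\begin{lemma}\label{lem-energy}
Let $0\le\varphi\in C^1_c(\Omega)$. Suppose that $\eps\ge\heps$ throughout
$\supp\varphi\setminus\bar D$, or that $\heps\ge\eps$ throughout this set. Then
every solution $(E,H)\in[H_{\loc}(\curl,\mR^3)]^2$ of \eqref{lossless} satisfies
\begin{multline}\label{energy}
\int_{\Omega\setminus\bar D}\varphi\,
\Big(|\langle(\eps-\heps)E,E\rangle|+|E-\hE|^2\Big)
\le C\sum_{v\in\{E,\hE\}}|\cB(H-\hH,v)|\\
+C\sum_{u\in\{H,\hH\}}|\cB(u,E-\hE)|
+C\int_{\Omega\setminus\bar D}\varphi\,\big(|g|+|g\circ\rho|\big)\,|(E,\hE)|,
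\end{multline}
where $C$ depends only on $\omega$, $\eps_0$, and $\cF$.
\end{lemma}

\begin{proof}
Suppose that $\eps\ge\heps$. Expanding both sides shows that
\begin{equation}\label{identity}
\langle(\eps-\heps)E,E\rangle+\langle\heps(E-\hE),E-\hE\rangle
=\Re\Big(\langle\eps E-\heps\hE,E\rangle-\langle\heps\hE,E-\hE\rangle\Big).
\end{equation}
Insert \eqref{Cauchy} on the right, multiply by $\varphi$, and integrate over
$\Omega\setminus\bar D$. The terms containing $g$ are bounded by the last term of
\eqref{energy}. Since $E-\hE$ and $H-\hH$ vanish in $\Omega\cap D$, the other
terms add up to
\[
\Re\Big(\frac i\omega\,\cB(H-\hH,E)-\frac i\omega\,\cB(\hH,E-\hE)\Big).
\]
This proves \eqref{energy}. If $\heps\ge\eps$, exchange the quantities with and
without hats, and use
$\langle(\heps-\eps)E,E\rangle\le2\langle(\heps-\eps)\hE,\hE\rangle+C|E-\hE|^2$.
\end{proof}

We need the following case of the div-curl lemma \cite{Murat,Tartar}, and we
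include its classical proof.

\begin{lemma}\label{lem-divcurl}
Let $\Omega$ be open and $\varphi\in C_c^1(\Omega)$. If $u_n\rightharpoonup0$ and
$v_n\rightharpoonup0$ weakly in $H(\curl,\Omega)$, then $\cB(u_n,v_n)\to0$.
\end{lemma}

\begin{proof}
Take $\chi\in C^1_c(\Omega)$ equal to $1$ near $\supp\varphi$. The Fourier
transforms $p_n$ of $\chi u_n$ and $q_n$ of $\varphi v_n$ are uniformly bounded and
tend to $0$ pointwise, while $\xi\times p_n$ and $\xi\times q_n$ are bounded in
$L^2$. By Plancherel's theorem,
$\cB(u_n,v_n)=\int\langle i\xi\times p_n,q_n\rangle\,d\xi$. For each $N>0$, the
integral over $\{|\xi|\le N\}$ tends to $0$ by dominated convergence. The rest is
at most $C/N$ in modulus, because $\xi\times p_n$ is orthogonal to $\xi$ and so
$|\langle\xi\times p_n,q_n\rangle|\le|\xi|^{-1}|\xi\times p_n|\,|\xi\times q_n|$.
\end{proof}

\begin{lemma}\label{lem-compact}
Let $G=\mR^3\setminus\Gamma$, or let $G=\mR^3$ and assume \eqref{ordered}.
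Let $(E_n,H_n)\in[H_{\loc}(\curl,G)]^2$ solve \eqref{lossless} in $G$ with sources
$(f_n,g_n)$. If $(E_n,H_n)\rightharpoonup0$ weakly and $(f_n,g_n)\to0$ strongly in
$L^2_{\loc}(G)$, then $(E_n,H_n)\to0$ strongly in $L^2_{\loc}(G)$.
\end{lemma}

\begin{proof}
By \eqref{lossless}, the weak convergence holds in $H_{\loc}(\curl,G)$. By
\eqref{symmetry}, it suffices to show that $E_n\to0$ in $L^2$ near each
$x_0\in G$. Let $\varphi\ge0$ be a cut-off function with small support, equal to
$1$ near $x_0$.

If $x_0\notin\Gamma$, then $\eps_0$ is uniformly definite on $\supp\varphi$, and
Lemma~\ref{lem-divcurl} gives
\[
\int\varphi\,\langle\eps_0E_n,E_n\rangle
=\frac i\omega\,\cB(H_n,E_n)-\frac i\omega\int\varphi\,\langle g_n,E_n\rangle\to0.
\]

If $x_0\in\Gamma$, use a reflection which orders $\eps_0$ at $x_0$. By
Lemma~\ref{lem-pullback}, $\hE_n$ and $\hH_n$ tend weakly to $0$ in
$H(\curl,\Omega)$. By Lemma~\ref{lem-divcurl}, the right-hand side of
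\eqref{energy} tends to $0$. Hence $E_n$ and $\hE_n=\cF*E_n$ tend to $0$ in $L^2$
on the outer side of $\Gamma$ near $x_0$. This means that $E_n\to0$ on both sides.
\end{proof}

\begin{remark}
In this argument for $E_n$, the matrix $\hmu$ plays no role: all we need about
$\hH_n$ is its weak convergence in $H(\curl,\Omega)$. This is why $\eps_0$ and
$\mu_0$ may be ordered by different reflections.
\end{remark}

We turn to uniqueness. Set $R_1=R_0+1$. We use three known facts. The first two
concern radiating solutions of $\nabla\times E=i\omega H$,
$\nabla\times H=-i\omega E$ in $\mR^3\setminus\bar B_{R_0}$. They are standard
consequences of Rellich's lemma, the Stratton--Chu formula, and interior
estimates for the Helmholtz equation; see \cite[Chapter 6]{CK}. The third is
proved in \cite{NW}.
\begin{itemize}
\item[(F1)] The flux $\Phi(E,H)=\Re\int_{\partial B_{R_1}}(E\times\bar H)\cdot\nu$
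is nonnegative. If it is zero, then $E=H=0$ in $\mR^3\setminus\bar B_{R_0}$.
\item[(F2)] For $R>R_0$, one has
$\|(E,H)\|_{L^2(B_R\setminus B_{R_0})}\le C_R\|(E,H)\|_{L^2(B_{R_1}\setminus B_{R_0})}$.
If a sequence of such solutions converges weakly in
$L^2_{\loc}(\mR^3\setminus\bar B_{R_0})$, then it converges locally uniformly,
and its limit is radiating.
\item[(F3)] Let $\eps,\mu$ be real, symmetric, uniformly elliptic, and Lipschitz
in a connected open set. An $H_{\loc}(\curl)$ solution of
$\nabla\times E=i\omega\mu H$, $\nabla\times H=-i\omega\eps E$ in this set which
vanishes in a nonempty open subset is zero.
\end{itemize}
Replacing $H$ by $-H$, we see that (F3) also holds when both coefficients are
negative. The next lemma follows the argument of \cite{BCT}. It is phrased so as
to apply in Section~\ref{sect2} too; its last assumption is automatic for fields
in $H_{\loc}(\curl,\mR^3)$.

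\begin{lemma}\label{lem-unique}
Let $(E,H)\in[H_{\loc}(\curl,\mR^3\setminus\Gamma)]^2$ be a radiating solution of
\eqref{lossless} in $\mR^3\setminus\Gamma$ with $f=g=0$ and $\Phi(E,H)=0$. Assume
that, whenever $(E,H)$ vanishes on one side of $\Gamma$ near a point
$x_0\in\Gamma$, the fields $E$ and $H$ are in $H(\curl)$ in a full neighborhood of
$x_0$. Then $E=H=0$.
\end{lemma}

\begin{proof}
The support $\Sigma$ of $(E,H)$ is bounded by (F1). It is a union of some of the
sets $\bar P_j$, by (F3) and because each $\partial P_j$ has measure zero. Suppose
that $\Sigma\ne\emptyset$. Choose $x_0\in\partial\Sigma$ lying in as few of the
sets $\bar P_j$ as possible, and choose $k$ with $x_0\in\bar P_k\subset\Sigma$.
By minimality, the points of $\partial\Sigma$ near $x_0$ lie in the same sets
$\bar P_j$ as $x_0$, and in particular in $\bar P_k$.

Let $N$ be a small connected open neighborhood of $x_0$ such that
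$N\setminus\bar P_k$ is connected. The set $N\setminus\bar P_k$ misses
$\partial\Sigma$ and contains $N\setminus\Sigma\neq\emptyset$, so it misses
$\Sigma$. Thus $E=H=0$ a.e.\ in $N\setminus P_k$. As $P_k$ lies on one side of
$\Gamma$, we have $E,H\in H(\curl,N)$ if $N$ is small enough. These fields
therefore solve in $N$ the system whose coefficients are the $C^1$ extensions of
$\eps_0|_{P_k}$ and $\mu_0|_{P_k}$. By (F3) they vanish in $N$, which contradicts
$x_0\in\Sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}\label{sect-proof1}

By Lemma~\ref{lem-reflection}, it suffices to derive the conclusions from
\eqref{ordered}. Let $0\le\delta<1$, let $J,K\in[L^2(\mR^3)]^3$ be supported in
$B_{R_0}$, and let $(E,H)\in[H_{\loc}(\curl,\mR^3)]^2$ be a radiating solution of
\begin{equation}\label{two-sources}
\nabla\times E=i\omega\mu_\delta H+K,\qquad
\nabla\times H=-i\omega\eps_\delta E+J\qquad\text{in }\mR^3.
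\end{equation}
This is \eqref{lossless} with
\begin{equation}\label{fg}
f=K-\omega\delta\one H,\qquad g=J+\omega\delta\one E.
\end{equation}
Integrating
$\dive(E\times\bar H)=\langle\nabla\times E,H\rangle-\langle E,\nabla\times H\rangle$
over $B_{R_1}$ and taking real parts gives Poynting's identity
\begin{equation}\label{Poynting}
\Phi(E,H)+\omega\delta\int_D|(E,H)|^2
=\Re\int_{B_{R_0}}\big(\langle K,H\rangle-\langle J,E\rangle\big).
\end{equation}
We claim that
\begin{equation}\label{apriori}
\|(E,H)\|_{L^2(B_R)}\le C_R\|(J,K)\|_{L^2},
\end{equation}
with $C_R$ independent of $\delta\in[0,1)$, of the sources, and of the solution.

By (F2), it is enough to take $R=R_1$. If the claim fails, there are solutions
$(E_n,H_n)$, with parameters $\delta_n\in[0,1)$ and sources $(J_n,K_n)\to0$ in
$L^2$, such that $\|(E_n,H_n)\|_{L^2(B_{R_1})}=1$. Both terms on the left of
\eqref{Poynting} are nonnegative, so both tend to $0$. Since
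$\delta_n^2\le\delta_n$, the sources $(f_n,g_n)$ given by \eqref{fg} tend to $0$ in
$L^2$. By (F2), a subsequence of $(E_n,H_n)$ converges weakly in
$H_{\loc}(\curl,\mR^3)$ to a radiating solution of \eqref{lossless} with zero
sources and zero flux. This limit is $0$ by Lemma~\ref{lem-unique}, and the
convergence is strong in $L^2(B_{R_1})$ by Lemma~\ref{lem-compact}. This
contradicts the normalization and proves \eqref{apriori}.

Estimate \eqref{apriori} gives \eqref{T1a} for $\delta>0$, and uniqueness for
$\delta=0$. For $\delta,\delta'\in(0,1)$, the difference
$(E_\delta-E_{\delta'},H_\delta-H_{\delta'})$ solves \eqref{two-sources} with
$(K,J)$ replaced by $\omega(\delta-\delta')\one(-H_{\delta'},E_{\delta'})$.
Applying \eqref{apriori} twice, we get
\[
\|(E_\delta-E_{\delta'},H_\delta-H_{\delta'})\|_{L^2(B_R)}
\le C_R\,|\delta-\delta'|\,\|J\|_{L^2}.
\]
Hence $(E_\delta,H_\delta)$ converges in $L^2_{\loc}(\mR^3)$ as $\delta\to0$. The
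limit solves \eqref{main} with $\delta=0$, so it lies in
$[H_{\loc}(\curl,\mR^3)]^2$, and it is radiating by (F2). Passing to the limit
gives \eqref{T1b}, as well as \eqref{T1a} for $\delta=0$. \qed

\section{Weighted approach for the Cauchy problems}\label{sect2}

In this section we prove Theorem~\ref{thm2}. Its hypotheses no longer give $L^2$
bounds up to $\Gamma$, so we need a weighted estimate for the right-hand side of
\eqref{energy}.

\subsection{Two useful lemmas}

The first lemma takes the place of the weighted Poincar\'e lemmas in
\cite[Section 4.1]{NS}, where Hardy's inequality also appears. Its proof uses
the classical axial gauge.

\begin{lemma}\label{lem-Hardy}
Let $x_0\in\Gamma$, let $B$ be a sufficiently small ball centered at $x_0$, and
let $\varphi\in C^1_c(B)$. There is $C>0$ such that, for all $v,w\in H(\curl,B)$
with $w=0$ in $B\cap D$,
\[
|\cB(w,v)|+|\cB(v,w)|
\le C\,\|w\|_{H(\curl,B)}\,\|d\,(v,\nabla\times v)\|_{L^2(B\setminus D)}.
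\]
\end{lemma}

\begin{proof}
After a rotation, $D$ is given in the doubled ball by $t:=x_3-h(x')<0$, with $h$
Lipschitz on $\mR^2$. Then $|t|\le Cd$ in $B$. Suppose first that $v$ and $w$ have
compact support in $B$. Extend them by $0$ and set
\[
z(x)=\int_{-\infty}^{x_3}(\nabla\times w)(x',s)\times e_3\,ds.
\]
Then $z=0$ where $t<0$. Hardy's inequality
$\int_0^\infty|t^{-1}\int_0^t\psi|^2\,dt\le4\int_0^\infty|\psi|^2$, applied on
vertical lines, gives $\|z/t\|_{L^2}\le2\|\nabla\times w\|_{L^2}$. Since
$(\nabla\times w)\times e_3=\partial_3w-\nabla w_3$, we have
$z=w-\nabla\int_{-\infty}^{x_3}w_3\,ds$ as distributions, and so
$\nabla\times z=\nabla\times w$. Consequently
\[
\int\langle w,\nabla\times v\rangle=\int\langle\nabla\times w,v\rangle
=\int\langle z,\nabla\times v\rangle,
\]
and the modulus of the last integral is at most
$C\|\nabla\times w\|_{L^2}\|d\,\nabla\times v\|_{L^2(B\setminus D)}$.
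In general, apply this bound to the pairs $(\chi w,\varphi v)$ and
$(\varphi w,\chi v)$, where $\chi\in C^1_c(B)$ equals $1$ near $\supp\varphi$.
\end{proof}

From now on, the assumptions of Theorem~\ref{thm2} are in force. Let
$\Omega=\bar D\cup D_{-\tau}$, and enlarge $R_0$ so that
$\bar\Omega\subset B_{R_0}$. Every component of $D_{-\tau}$ reaches the compact
$C^1$ surface $\Gamma$, so there are finitely many components. Let $\alpha<2$ be
the largest of their exponents. At points of $\Gamma$, the matrix $\nabla\cF$
fixes the tangent plane and exchanges its sides, so $\det\nabla\cF<0$ everywhere.
Thus $\cF$ is a reflection near each point of $\Gamma$, and we use the notation
$\rho$ and $\hat u=\rho^*u$ of \eqref{fold}. The mean value theorem, applied to
$\cF$ and $\cF^{-1}$ on shortest segments to $\Gamma$, shows that
\begin{equation}\label{distance}
C^{-1}d\le d\circ\rho\le Cd\quad\text{in }D_{-\tau}.
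\end{equation}
Note also that $d$ has a positive lower bound outside
$D_{-\tau}\cup\Gamma\cup\rho(D_{-\tau})$.

For $0<\delta<1$ and $(E,H)=(E_\delta,H_\delta)$, define the finite nonnegative
numbers $X,Y,S$ by
\begin{gather*}
X^2=\int_{D_{-\tau}}\Big(|\langle(\eps-\heps)E,E\rangle|
+|\langle(\mu-\hmu)H,H\rangle|+|(E-\hE,H-\hH)|^2\Big),\\
Y=\|d\,(E,H)\|_{L^2(B_{R_1})},\qquad
S^2=\|J\|_{L^2}^2+\Phi(E,H)+\delta\int_D|(E,H)|^2.
\end{gather*}

\begin{lemma}\label{lem-weighted}
With $C$ independent of $\delta$ and $J$, we have
\begin{gather}
S^2\le C\|J\|_{L^2}\big(Y+\|J\|_{L^2}\big),\label{W1}\\
X+\|(E-\hE,H-\hH)\|_{H(\curl,\Omega)}+\|d^{\alpha/2}(E,H)\|_{L^2(B_{R_1})}
\le C\big(Y+\|J\|_{L^2}\big).\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
We first estimate the sources. Let $O_0$ be the union of the components for which
$\alpha_1=\alpha_2=0$. Then $\|(E,\hE,H,\hH)\|_{L^2(O_0)}\le CX$. Outside
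$O_0\cup\rho(O_0)$, the current $J$ vanishes a.e.\ in a fixed neighborhood of
$\Gamma$. Hence \eqref{Poynting}, with $K=0$, gives
\begin{equation}\label{S}
S^2\le C\|J\|_{L^2}\big(\|J\|_{L^2}+X+Y\big).
\end{equation}
Let $f,g$ be given by \eqref{fg} with $K=0$. In $D_{-\tau}$, we have
\[
m:=|f|+|f\circ\rho|+|g|+|g\circ\rho|\le|J|+|J\circ\rho|+C\delta\,|(\hE,\hH)|,
\]
and $|J|+|J\circ\rho|$ vanishes outside $O_0$. Using
$|(E,H)|\le|(\hE,\hH)|+|(E-\hE,H-\hH)|$, we obtain
\begin{equation}\label{m}
\|m\|_{L^2(D_{-\tau})}\le CS,\qquad
\int_{D_{-\tau}}m\,|(E,\hE,H,\hH)|\le CS(X+S).
\end{equation}

We next bound the norms which occur in Lemma~\ref{lem-Hardy}. As $\eps-\heps$ is
bounded and semidefinite,
\[
|\eps E-\heps\hE|^2\le C|\langle(\eps-\heps)E,E\rangle|+C|E-\hE|^2,
\]
and likewise for $\mu H-\hmu\hH$. Therefore \eqref{Cauchy}, its counterpart under
\eqref{symmetry}, \eqref{distance}, and \eqref{m} yield
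\begin{gather}
\|(E-\hE,H-\hH)\|_{H(\curl,\Omega)}\le C(X+S),\label{w}\\
\|d\,(v,\nabla\times v)\|_{L^2(D_{-\tau})}\le C(Y+S)
\qquad\text{for }v\in\{E,\hE,H,\hH\}.\label{v}
\end{gather}

Cover $\Gamma$ by finitely many balls in $\Omega$ to which Lemma~\ref{lem-Hardy}
applies, each meeting just one component of $D_{-\tau}$. Choose nonnegative
cut-off functions in these balls whose sum is $1$ near $\Gamma$. For each of them,
apply \eqref{energy} and its counterpart under \eqref{symmetry}. By
Lemma~\ref{lem-Hardy} and \eqref{m}--\eqref{v}, the right-hand sides are at most
$C(X+S)(Y+S)$. The region away from $\Gamma$ contributes at most $CY^2$ to $X^2$,
by \eqref{distance}. Thus
\[
X^2\le C(X+S)(Y+S)+CY^2,\qquad\text{and so}\qquad X\le C(Y+S).
\]
Inserting this in \eqref{S} and using Young's inequality gives \eqref{W1}. Hence
$X+S\le C(Y+\|J\|_{L^2})$. Now \eqref{W2} follows from \eqref{w} and the bound
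$\|d^{\alpha/2}(E,H)\|_{L^2(B_{R_1})}\le C(X+Y)$, which is a consequence of
\eqref{distance} and the assumptions on $\eps-\heps$ and $\mu-\hmu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}}

We claim that $Y\le C\|J\|_{L^2}$. Otherwise there are $\delta_n\in(0,1)$ and
currents $J_n\to0$ in $L^2$, as in the theorem, whose solutions $(E_n,H_n)$
satisfy $Y_n=1$. By \eqref{W1}, $S_n\to0$. Hence the fluxes tend to $0$, and so do
the sources \eqref{fg} in $L^2$. By (F2), a subsequence converges weakly in
$H_{\loc}(\curl,\mR^3\setminus\Gamma)$ to a radiating solution $(E,H)$ of
\eqref{lossless} in $\mR^3\setminus\Gamma$, with zero sources and zero flux. By
\eqref{W2}, $E-\hE$ and $H-\hH$ belong to $H(\curl,\Omega)$.

Let us check the last assumption of Lemma~\ref{lem-unique} at $x_0\in\Gamma$. If
$E$ vanishes on the inner side, then $E=E-\hE$ near $x_0$. If $E$ vanishes on the
outer side, then $E=-\sigma^*(E-\hE)$ near $x_0$, where $\sigma=\cF$ on the inner
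side and $\sigma=\cF^{-1}$ on the outer side. In both cases $E$ is in $H(\curl)$
near $x_0$, in the second by Lemma~\ref{lem-pullback}. The same holds for $H$.

Thus $E=H=0$, and Lemma~\ref{lem-compact} shows that $(E_n,H_n)\to0$ in
$L^2_{\loc}(\mR^3\setminus\Gamma)$. On the other hand, \eqref{W2} gives
\[
\int_{B_{R_1}\cap\{d<r\}}d^2\,|(E_n,H_n)|^2\le Cr^{2-\alpha}
\qquad\text{for all $r>0$ and all $n$.}
\]
Since $\alpha<2$, it follows that $Y_n\to0$, a contradiction. The claim is
proved. Together with \eqref{W2} and (F2), it gives \eqref{T2}.

Now fix $J$ and let $\delta_n\to0$. By \eqref{T2} and (F2), a subsequence of
$(E_{\delta_n},H_{\delta_n})$ converges weakly in
$H_{\loc}(\curl,\mR^3\setminus\Gamma)$ to a radiating pair $(E_0,H_0)$, which
solves \eqref{main} with $\delta=0$ in $\mR^3\setminus\Gamma$. In this set, the
differences $(E_{\delta_n}-E_0,H_{\delta_n}-H_0)$ solve \eqref{lossless} with the
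sources $\omega\delta_n\one(-H_{\delta_n},E_{\delta_n})$, which tend to $0$ in
$L^2_{\loc}(\mR^3\setminus\Gamma)$. By Lemma~\ref{lem-compact}, the convergence is
strong in $L^2_{\loc}(\mR^3\setminus\Gamma)$, and \eqref{T2} passes to the limit
by Fatou's lemma. By \eqref{W2}, the fields $E_0-\hE_0$ and $H_0-\hH_0$ belong to
$H(\curl,\Omega)$. As they vanish in $D$, we obtain \eqref{transmission}.

Finally, if all the exponents are zero, then $\cF$ orders both $\eps_0$ and
$\mu_0$ at every point of $\Gamma$. So \eqref{ordered} holds, and
Section~\ref{sect-proof1} gives the conclusions of Theorem~\ref{thm1}. \qed

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, and L. Nirenberg,
\emph{Estimates near the boundary for solutions of elliptic partial differential
equations satisfying general boundary conditions II},
Comm. Pure Appl. Math. \textbf{17} (1964), 35--92.

\bibitem{BCT} J. M. Ball, Y. Capdeboscq, and B. Tsering-Xiao,
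\emph{On uniqueness for time harmonic anisotropic Maxwell's equations with
piecewise regular coefficients},
Math. Models Methods Appl. Sci. \textbf{22} (2012); arXiv:1201.2006.

\bibitem{BCC1} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr.,
\emph{$T$-coercivity for scalar interface problems between dielectrics and
metamaterials}, ESAIM Math. Model. Numer. Anal. \textbf{46} (2012), 1363--1387.

\bibitem{BCC2} A.-S. Bonnet-Ben Dhia, L. Chesnel, and P. Ciarlet, Jr.,
\emph{$T$-coercivity for the Maxwell problem with sign-changing coefficients},
Comm. Partial Differential Equations \textbf{39} (2014), 1007--1031.

\bibitem{BCH} A.-S. Bonnet-Ben Dhia, L. Chesnel, and H. Haddar,
\emph{On the use of $T$-coercivity to study the interior transmission eigenvalue
problem}, C. R. Math. Acad. Sci. Paris \textbf{349} (2011), 647--651.

\bibitem{CN} F. Cakoni and H.-M. Nguyen,
\emph{On the discreteness of transmission eigenvalues for the Maxwell equations},
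SIAM J. Math. Anal. \textbf{53} (2021); arXiv:2004.14670.

\bibitem{Chesnel} L. Chesnel,
\emph{Interior transmission eigenvalue problem for Maxwell's equations: the
$T$-coercivity as an alternative approach},
Inverse Problems \textbf{28} (2012), 065005.

\bibitem{CK} D. Colton and R. Kress,
\emph{Inverse Acoustic and Electromagnetic Scattering Theory}, 2nd ed.,
Applied Mathematical Sciences 93, Springer, 1998.

\bibitem{CS} M. Costabel and E. Stephan,
\emph{A direct boundary integral equation method for transmission problems},
J. Math. Anal. Appl. \textbf{106} (1985), 367--413.

\bibitem{Murat} F. Murat, \emph{Compacit\'e par compensation},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978), 489--507.

\bibitem{Ng-C} H.-M. Nguyen,
\emph{Asymptotic behavior of solutions to the Helmholtz equations with sign
changing coefficients}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6581--6595.

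\bibitem{Ng-WP} H.-M. Nguyen,
\emph{Limiting absorption principle and well-posedness for the Helmholtz equation
with sign changing coefficients},
J. Math. Pures Appl. \textbf{106} (2016), 342--374.

\bibitem{Ng-Maxwell} H.-M. Nguyen,
\emph{Superlensing using complementary media and reflecting complementary media
for electromagnetic waves}, Adv. Nonlinear Anal. \textbf{7} (2018), 449--467.

\bibitem{NN} H.-M. Nguyen and Q.-H. Nguyen,
\emph{Discreteness of interior transmission eigenvalues revisited},
Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 51.

\bibitem{NS} H.-M. Nguyen and S. Sil,
\emph{Limiting absorption principle and well-posedness for the time-harmonic
Maxwell equations with anisotropic sign-changing coefficients},
Comm. Math. Phys. \textbf{379} (2020), 145--176.
Numbering refers to arXiv:1909.10752.

\bibitem{NW} T. Nguyen and J.-N. Wang,
\emph{Quantitative uniqueness estimate for the Maxwell system with Lipschitz
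anisotropic media}, Proc. Amer. Math. Soc. \textbf{140} (2012), 595--605.

\bibitem{Ola} P. Ola, \emph{Remarks on a transmission problem},
J. Math. Anal. Appl. \textbf{196} (1995), 639--658.

\bibitem{SSS} R. A. Shelby, D. R. Smith, and S. Schultz,
\emph{Experimental verification of a negative index of refraction},
Science \textbf{292} (2001), 77--79.

\bibitem{Tartar} L. Tartar,
\emph{Compensated compactness and applications to partial differential equations},
in Nonlinear Analysis and Mechanics: Heriot-Watt Symposium, Vol. IV,
Pitman, 1979, 136--212.

\bibitem{Veselago} V. G. Veselago,
\emph{The electrodynamics of substances with simultaneously negative values of
$\eps$ and $\mu$}, Sov. Phys. Usp. \textbf{10} (1968), 509--514.

\end{thebibliography}

\end{document}
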